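\documentclass[12pt]{article}
\usepackage{a4,amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{Wermer type sets of arbitrary size\\ and extension of CR functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract.} Let $X$ be a Stein manifold of dimension $n\ge2$ and let $C\ne X$ be a closed holomorphically convex set with bounded exhaustion hulls. We enlarge $C$ to a closed pseudoconcave set $\E$ in which every added point is a one-point Gleason part. We also construct a strictly pseudoconvex domain $\Omega$ such that the envelope of holomorphy of $\partial\Omega$ is $\overline\Omega\setminus\E$. The resulting sets without analytic structure can be as thin as the removability theorems allow, can have any Hausdorff dimension in $[2n-2,2n]$, and can have a complement of arbitrarily small volume. In $\C^2$ we obtain a nontrivial polynomial hull with only trivial Gleason parts, and a Wermer example of positive volume.}

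\section{Introduction}

This paper is about the sets that obstruct the extension of CR functions. Throughout, $X$ is a connected Stein manifold of dimension $n\ge2$ with a fixed Hermitian metric. Let $\Omega\subset X$ be a strictly pseudoconvex domain with smooth boundary. We call a closed subset $\E$ of $X$ the \emph{CR-core} of $\Omega$ if $\E\subset\Omega$, the set $\Omega\setminus\E$ is Stein, and every continuous CR function on $\partial\Omega$ has a unique continuous extension to $\overline\Omega\setminus\E$ that is holomorphic in $\Omega\setminus\E$. In other words, the envelope of holomorphy of $\partial\Omega$ is one-sheeted and equals $\overline\Omega\setminus\E$. For relatively compact domains the CR-core is empty. For other domains it can be large, but it is not arbitrary.\medskip

\noindent{\bf Example.} Let $\Omega\subset\C^{n-1}_z\times\C_w$ be a pseudoconvex domain containing $C=\C^{n-1}\times\overline\D$. Let $D$ be the component of $\{w:(0,w)\in\Omega\}$ that contains $\overline\D$, and let $r(w)$ be the radius of the largest ball about $z=0$ in the slice of $\Omega$ over $w$. The function $-\log r$ is subharmonic on $D$ and equals $-\infty$ on $\D$, so $\C^{n-1}\times D\subset\Omega$. If $D\neq\C$, then $\overline\Omega$ contains a complex hyperplane that meets $\partial\Omega$. Hence $C$ lies in no strictly pseudoconvex domain other than $\C^n$.\medskip

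Building on Wermer's example [W], Harz, Shcherbina and Tomassini [HST1] constructed a complete pluripolar CR-core in $\C^n$ that contains no analytic variety of positive dimension. In [HST2] they proved a Liouville theorem and H\"older continuity for this set, and gave an example in which the CR-core has interior points. S\l odkowski [Sl] obtained interior points for the related core defined by bounded plurisubharmonic functions. Sets with interior points, of course, contain analytic discs.

More is known about compact hulls. Duval and Levenberg [DL] constructed hulls in the ball that contain a given polynomially convex set and have no discs outside it; see also [I1]. Dujardin [D] found Wermer examples in the bidisc of dimension up to $4$, which he expected to have volume zero. Cole, Ghosh and Izzo [CGI] found a nontrivial hull in $\C^3$ all of whose Gleason parts are points. In $\C^2$, Izzo [I2] obtained one such point and left open whether all parts can be trivial.

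This raises three questions about CR-cores without analytic structure. Which sets can they contain, what size can they have, and how completely can analyticity fail on them?

We write $\widehat K$ for the $\OO(X)$-hull of a compact set $K$. A closed set is called \emph{convex} if it contains the hulls of its compact subsets. A closed set $C$ is \emph{admissible} if it is convex and every compact set lies in a compact set $K$ for which $K\cup C$ is convex. The second requirement is the condition of bounded exhaustion hulls from Carleman approximation [MWO]. Convex compact sets and closed complete pluripolar sets are admissible. A \emph{gauge} is an increasing function $h>0$ on $(0,1)$ with $h(0+)=0$, and $\HH^h$ is the Hausdorff measure obtained by summing $h(r_i)$ over the radii of covering balls.

\begin{theorem}\label{t1}
Let $C\ne X$ be a nonempty admissible set, and let $h$ be a gauge with $\liminf_{r\to0}h(r)\,r^{2-2n}|\log r|=0$. Put $m=0$. There exist a closed set $\E$ with $C\subset\E\ne X$ and a continuous plurisubharmonic function $\varphi:X\to[m,+\infty)$ such that
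\begin{enumerate}
\item[(1)] $\E=\{\varphi=m\}$, and $\varphi$ is pluriharmonic on $X\setminus\E$;
\item[(2)] $X\setminus\E$ is Stein, and $\widehat{\E\cap\partial K}=\E\cap K$ for every convex compact set $K$;
\item[(3)] for every compact $L\subset\E$, all $p\in L\setminus C$ and $q\in L\setminus\{p\}$, and every $\delta>0$, there is $g\in\OO(X)$ with $|g|\le1$ on $L$, $|g(p)|<\delta$ and $|g(q)|>1-\delta$; in particular, every analytic variety of pure positive dimension in $\E$ lies in $C$;
\item[(4)] $\HH^h(\E\setminus C)=0$.
\end{enumerate}
If $C$ is complete pluripolar, the same is true with $m=-\infty$. If $C$ is a point, it is true with $m=-\infty$ for every gauge with $\liminf_{r\to0}h(r)\,r^{2-2n}=0$.
\end{theorem}

\begin{theorem}\label{t2}
In each case of Theorem \ref{t1}, the set $\E$ can be chosen so that there is a strictly pseudoconvex domain $\Omega\subset X$ with smooth boundary for which
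\begin{enumerate}
\item[(1)] $\E$ is the CR-core of $\Omega$;
\item[(2)] some smooth CR function on $\partial\Omega$ has an extension to $\Omega\setminus\E$ that is unbounded near every point of $\partial\E$.
\end{enumerate}
Moreover, a nonempty closed complete pluripolar set is the CR-core of such a domain if and only if its complement is Stein.
\end{theorem}

Both theorems of [HST1] follow by taking $X=\C^n$, $C$ a point and $m=-\infty$. By a \emph{Wermer type set} we mean a nonempty closed convex set with Stein complement that contains no analytic variety of positive dimension. Unlike [HST1], we do not require it to be pluripolar.

\begin{corollary}\label{c1}
Consider the Wermer type sets in $X$ that are CR-cores.
\begin{enumerate}
\item[(1)] A compact set $K$ lies in one of them if and only if $\widehat K$ contains no analytic variety of positive dimension.
\item[(2)] One of them has $\HH^h$-measure zero if and only if $\liminf_{r\to0}h(r)r^{2-2n}=0$.
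\item[(3)] Their Hausdorff dimensions are exactly the numbers in $[2n-2,2n]$.
\item[(4)] For every Radon measure $\mu$ on $X$ and every $\eps>0$, one of them satisfies $\mu(X\setminus\E)<\eps$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{c2}
(1) There is a compact subset $Y$ of the unit sphere of $\C^2$ such that $0\in\widehat Y$ and every Gleason part of $P(Y)$ is a single point.

(2) For every $\eps>0$ there is a compact set $Y\subset\partial\D\times\D$ whose hull projects onto $\overline\D$, contains no analytic disc, and fills all but volume $\eps$ of $\D^2$.
\end{corollary}

We obtain $\E$ as a limit of tubes $\{|Q|\le1\}$ with $Q\in\OO(X)$. Defining each function from the previous one goes back to [W], [DS] and [D]. Destroying Gleason parts by adjoining roots is Cole's idea [C]. Here the roots are adjoined without raising the dimension and without losing $C$. When $C$ is not pluripolar, $\Omega$ cannot be defined from $\varphi$ as in [HST1]. We then construct a second plurisubharmonic function by means of a Fatou--Bieberbach domain. Such domains were used for a related purpose by Brunella, who relied on [G]; see the final remark of [HST1]. The extension argument in Section 5 is of the kind introduced in [Lu] and [LT].

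\section{Construction of a limit set from tubes}

We use the Oka--Weil theorem and the following standard facts (see [H], [De], [St]). The hull $\widehat K$ equals the hull of $K$ with respect to plurisubharmonic functions. If $K$ is compact and convex, then $X\setminus K$ is connected, and the union of $K$ with a point is convex. For every neighbourhood $U$ of such a set $K$ there is a smooth strictly plurisubharmonic exhaustion $\theta$ with $K\subset\{\theta<0\}$ and $\{\theta\le0\}\subset U$. The set $\{\theta<0\}$ is Stein and Runge.

By Col\c toiu's theorem [Co], a closed complete pluripolar set $C$ has the form $\{\sigma=-\infty\}$, where $\sigma$ is plurisubharmonic on $X$ and $e^\sigma$ is continuous. If $K$ is compact and convex and $p\notin K\cup C$, choose $\theta$ with $\theta(p)>\max_K\theta$. For small $\delta>0$ the function $\theta+\delta\sigma$ separates $p$ from $K\cup C$. Hence such sets $C$ are admissible.

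From now on $C\neq X$ is a nonempty admissible set. If $K\cup C$ is convex, then $\widehat K\cup C=K\cup C$. So there is an exhaustion of $X$ by convex compact sets $K_j\subset\inte K_{j+1}$ such that $K_1$ meets $C$ and every $K_j\cup C$ is convex. We fix one.

Let $\LL$ be the class of functions $u=\alpha\log|Q|$ with $\alpha>0$ and $Q\in\OO(X)$. It is stable under adding constants. Let $\LL^*$ consist of the maxima of finitely many members of $\LL$. For a compact set $K$ put
\[
T_K(u)=K\cap\{u\le0\},\qquad d_K(u,u')=\max_K|u^+-u'^+|,\qquad u^+=\max(u,0).
\]
We call $T_K(u)$ the \emph{tube} of $u$, and we say that $u$ is \emph{adapted} to $K$ if $u<0$ on $C\cap K$. Two simple facts will be used repeatedly. The first is the inequality
\begin{equation}\label{log}
\big|\log^+|a|-\log^+|b|\big|\le\log(1+|a-b|),\qquad a,b\in\C.
\end{equation}
The second is the \emph{stability of tubes}. An open set that contains $T_K(u)$ contains $K\cap\{u\le\delta\}$ for some $\delta>0$. It therefore contains $T_K(u')$ whenever $d_K(u,u')\le\delta$.

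\begin{lemma}\label{limit}
Let either $t_j=m=0$ for all $j$, or $t_j\downarrow m=-\infty$. Let $0<\eps_{j+1}\le\eps_j/2$, and let $u_j\in\LL$ satisfy
\[
u_j<t_j\ \text{ on } C\cap K_j,\qquad d_{K_j}(u_{j+1}-t_j,u_j-t_j)<\eps_j .
\]
Then there is a continuous plurisubharmonic function $\varphi:X\to[m,+\infty)$ with
\begin{equation}\label{close}
|\max(\varphi,t_j)-\max(u_j,t_j)|<2\eps_j\quad\text{on }K_j .
\end{equation}
The set $\E=\{\varphi=m\}$ contains $C$. If $\E\ne X$, it has properties (1) and (2) of Theorem \ref{t1}.
\end{lemma}

\begin{proof}
For $k\ge j$ we have $t_k\le t_j$, so $|\max(u_{k+1},t_j)-\max(u_k,t_j)|<\eps_k$ on $K_k$. Thus, as $k\to\infty$, the functions $\max(u_k,t_j)$ converge locally uniformly to a continuous plurisubharmonic function $\varphi_j$, and $\varphi_j=\max(\varphi_{j+1},t_j)$. The decreasing limit $\varphi=\lim\varphi_j$ satisfies $\max(\varphi,t_j)=\varphi_j$, and \eqref{close} follows. On $C$ we have $\varphi_j=t_j$ for all $j$, so $C\subset\E$.

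Near a point where $\varphi>m$, the functions $u_k$ are eventually pluriharmonic and converge uniformly to $\varphi$. This proves (1). Let $\theta$ be a smooth strictly plurisubharmonic exhaustion of $X$. Then $\theta+1/\varphi$ (if $m=0$) or $\theta+e^{-\varphi}$ (if $m=-\infty$) is such an exhaustion of $X\setminus\E$, so this set is Stein.

Let $K$ be compact and convex. Then $\E\cap K=K\cap\{\varphi\le m\}$ is convex. Take $p\in\E\cap K$, write $u_k=\alpha_k\log|Q_k|$, and let $Z_k=\{Q_k=Q_k(p)\}$. For large $k$, \eqref{close} gives $\varphi\le t_k+4\eps_k$ on $Z_k\cap K$. Hence $Z_k\cap\partial K$ eventually lies in any given neighbourhood of $\E\cap\partial K$. The maximum principle on $Z_k$ gives $|g(p)|\le\max_{Z_k\cap\partial K}|g|$ for $g\in\OO(X)$. Letting $k\to\infty$, we get $p\in\widehat{\E\cap\partial K}$.
\end{proof}

\section{Choice of the tubes -- Part I}

In this section $K$ is a convex compact set that meets $C$, the function $u=\alpha\log|Q|$ is adapted to $K$, and $\eps>0$ and $0<\delta<1$ are given. We look for tubes that lie in an open set $V$ with the following properties.
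\begin{itemize}
\item[$(A_\delta)$] If $p,q\in V\cap K$, $\dist(p,C)\ge\delta$ and $\dist(p,q)\ge\delta$, then there is $g\in\OO(X)$ with $|g|\le1$ on $V\cap K$, $|g(p)|<\delta$ and $|g(q)|>1-\delta$.
\item[$(B_\delta)$] The set $V\cap K\cap\{\dist(\cdot,C)\ge\delta\}$ is covered by finitely many balls of radii $r_i<\delta$ with $\sum h(r_i)<\delta$.
\end{itemize}
Both properties pass to smaller open sets. By the stability of tubes, finitely many of the modifications below can be performed in succession without losing what has already been achieved.

\begin{lemma}\label{root}
Let $k\in\mathbb N$, $\eta>0$ and $f\in\OO(X)$, with $|f-1|<1$ on $C\cap K$. There are $g\in\OO(X)$ and $u'\in\LL$ adapted to $K$ such that $d_K(u,u')<\eps$ and $|g^k-f|\le\eta$ on $T_K(u')$.
\end{lemma}

\begin{proof}
The function $f$ has a holomorphic $k$-th root near the convex set $C\cap K$. So there is $g_0\in\OO(X)$ with $|g_0^k-f|<\eta$ on $C\cap K$. Put
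\[
g=g_0+Q^N,\qquad Q'=(g^k-f)/\eta,\qquad u'=\frac{\alpha}{kN}\log|Q'| .
\]
Since $Q^N\to0$ uniformly on $C\cap K$, the function $u'$ is adapted to $K$ for large $N$. Applying \eqref{log} twice, we get on $K$
\[
\big|\log^+|Q'|-kN\log^+|Q|\big|\le|\log\eta|+\log(1+\|f\|_K)+k\log(1+\|g_0\|_K).
\]
Hence $d_K(u,u')=O(1/N)$.
\end{proof}

\begin{lemma}\label{parts}
There is $u'\in\LL$ adapted to $K$ such that $d_K(u,u')<\eps$ and $T_K(u')$ has a neighbourhood with property $(A_\delta)$.
\end{lemma}

\begin{proof}
Let $P$ be the compact set of pairs $(p,q)\in K\times K$ with $\dist(p,C)\ge\delta$ and $\dist(p,q)\ge\delta$. For $(p,q)\in P$, the convex set $(C\cap K)\cup\{q\}$ misses $p$. So there is $f\in\OO(X)$ with $f(p)=0$ and $|f-1|<1/2$ on this set. For nearby pairs $(p',q')$ the function $f-f(p')$ has the same properties. By compactness, all these functions can be chosen with $\|f\|_K\le b$ for one constant $b$.

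Choose $k$ with $(4b+4)^{-1/k}>1-\delta$, and then $\eta\in(0,1/8)$ with $(3\eta)^{1/k}<\delta$. By compactness again, there are finitely many such functions $f_i$ with the following property: for every $(p,q)\in P$, some $f_i$ satisfies $|f_i(p)|<\eta$ and $|f_i(q)|>1/2$.

Apply Lemma \ref{root} to each $f_i$ in turn. We obtain $u'$ and functions $g_i$ such that
\[
T_K(u')\subset V:=\bigcap_i\{|g_i^k-f_i|<2\eta\}.
\]
On $V\cap K$ we have $|g_i|^k\le b+1$. If $(p,q)\in P$ and $p,q\in V$, then $|g_i(p)|^k<3\eta$ and $|g_i(q)|^k>1/4$ for some $i$. So $g=(b+1)^{-1/k}g_i$ is as required.
\end{proof}

\begin{lemma}\label{thin}
Let $\liminf_{r\to0}h(r)r^{2-2n}|\log r|=0$. There is $u'\in\LL$ adapted to $K$ such that $d_K(u,u')<\eps$ and $T_K(u')$ has a neighbourhood with property $(B_\delta)$.
\end{lemma}

\begin{proof}
The set $K\cap\{\dist(\cdot,C)\ge\delta\}$ is a finite union of compact sets $B$, for each of which there is $g\in\OO(X)$ with $|g|<1$ on $C\cap K$ and $|g|>2$ on $B$. We treat these sets one after another. It therefore suffices to cover $B\cap T_K(u')$, for one $B$, by open balls with arbitrarily small radii and arbitrarily small sum $\sum h(r_i)$.

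Fix $l\in\mathbb N$ with $(\alpha/l)\log(1+\|g\|_K)<\eps$. The function $R=Q^l/g$ is holomorphic near $B$. It has only finitely many critical values on $B$, because it is locally constant on its critical set. After multiplying $g$ by a constant close to $1$, we may assume that none of them has modulus $1$. Then $R$ is a submersion near $B\cap\{|R|=1\}$. Hence there is a constant $A$ such that, for small $r$ and $|\zeta|=1$, the set $B\cap\{|R-\zeta|\le r\}$ is covered by at most $Ar^{2-2n}$ open balls of radius $r$.

For small $r$ put
\[
M=\lceil\log_2(1/r)\rceil,\qquad Q'=Q^{lM}-g^M,\qquad u'=\frac{\alpha}{lM}\log|Q'| .
\]
By \eqref{log} and the choice of $l$, we have $d_K(u,u')<\eps$. For large $M$ the function $u'$ is adapted to $K$. On $B\cap T_K(u')$ we have $|R^M-1|\le2^{-M}$, so $R$ is within $2^{-M}\le r$ of an $M$-th root of unity. This set is therefore covered by at most $AMr^{2-2n}$ balls of radius $r$. By hypothesis, $AMr^{2-2n}h(r)\to0$ along a sequence $r\to0$.
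\end{proof}

\begin{lemma}\label{point}
Let $C=\{p\}$ and $\liminf_{r\to0}h(r)r^{2-2n}=0$. There is $u'\in\LL$ such that $d_K(u,u')<\eps$, $u'(p)=-\infty$, and $T_K(u'-t)$ has a neighbourhood with property $(B_\delta)$ for all sufficiently negative $t$.
\end{lemma}

\begin{proof}
After a small perturbation, $Q$ is nonconstant. Put $Q'=Q^N-Q(p)^N$ and $u'=(\alpha/N)\log|Q'|$. By \eqref{log}, $d_K(u,u')\le(\alpha/N)\log2$. The hypersurface $\{Q'=0\}$ has locally finite volume. By Lelong's lower bound for the volume in balls, $K\cap\{Q'=0\}$ is therefore covered by $O(r^{2-2n})$ open balls of radius $r$. For a suitable small $r$ their union has property $(B_\delta)$. It contains $T_K(u'-t)$ when $t$ is sufficiently negative.
\end{proof}

\section{Choice of the tubes -- Part II}

We now pass from one compact set to a larger one. The new tube has to contain a larger part of $C$. When $m=0$, an auxiliary function $v\in\LL^*$ also has to remain negative on it.

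\begin{lemma}\label{extend}
Let $K\subset K'$ be convex compact sets such that $K\cup C$ is convex. Let $u\in\LL$ be adapted to $K$, and let $\eps>0$. There is $u'\in\LL$ such that $d_K(u,u')<\eps$ and $u'<0$ on $T_K(u)\cup(C\cap K')$. If $C$ is complete pluripolar, we can also achieve $u'<-1$ on $C\cap K'$.
\end{lemma}

\begin{proof}
Write $u=\alpha\log|Q|$, and let $D\Subset X$ be a Stein neighbourhood of $K'$. Choose a smooth function $\chi:X\to[0,1]$ with $\chi=0$ near $C$ and $\chi=1$ near $K\cap\{|Q|\ge1\}$. Then $(1-\chi)|Q|^N\le1$ for all $N$ on a fixed neighbourhood of $K$.

Put $S=\overline D\cap\operatorname{supp}\db\chi$. The compact set $S\cap\{|Q|\ge1\}$ misses the convex compact set $K\cup(C\cap K')=(K\cup C)\cap K'$. So there is a continuous plurisubharmonic function $\lambda\ge0$ that vanishes near $K\cup(C\cap K')$ and satisfies $\lambda\ge\log|Q|$ on $S$.

In the general case put $\Psi=\lambda$ and $\delta=\beta=M=0$. In the complete pluripolar case take $\sigma$ as in Section 2, and choose $\beta$ with $|\sigma|\le\beta$ on $S$ and $\sigma\le\beta$ on $D$. Then choose $\delta>0$ with $2\alpha\delta\beta<\eps/4$, and put $\Psi=\lambda+\delta\sigma$ and $M=1/\alpha$.

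Below, $A$ denotes constants independent of $N$. H\"ormander's estimate holds on $D$ for every plurisubharmonic weight, with a constant independent of the weight ([De], Chapter VIII). It gives functions $s_N$ with $\db s_N=Q^N\db\chi$ and
\[
\int_D|s_N|^2e^{-2N\Psi}\le A\int_D|Q^N\db\chi|^2e^{-2N\Psi}\le Ae^{2N\delta\beta}.
\]
The function $Q_N=\chi Q^N-s_N$ is holomorphic on $D$. Near $K$ we have $\Psi\le\delta\beta$. Near $C\cap K'$ we have $\chi=0$ and $\Psi\le-\delta\beta-M$. The mean value inequality, applied to $Q_N-Q^N$ and to $Q_N$, gives
\[
\|Q_N-Q^N\|_K\le Ae^{2N\delta\beta},\qquad \|Q_N\|_{C\cap K'}\le Ae^{-NM}.
\]
By approximation on $K'$ we may assume that $Q_N\in\OO(X)$. For large $N$, \eqref{log} shows that $d_K\big(u,(\alpha/N)\log|Q_N|\big)<\eps/2$. Hence, for large $N$, the function $u'=(\alpha/N)\log|Q_N|-\eps/2$ has all the required properties.
\end{proof}

In the next lemma it is essential that the constants do not depend on the number of functions.

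\begin{lemma}\label{FB}
Let $L$ be a convex compact set, and let $a_1,\dots,a_N\in\OO(X)$ satisfy $\|a_k\|_L<c_k$. There are $\tilde a_k,b\in\OO(X)$, with $\|\tilde a_k-a_k\|_L$ and $\|b\|_L$ arbitrarily small, such that
\[
|\tilde a_k|\le2c_k\max(2,|b|)\quad\text{on all of }X .
\]
\end{lemma}

\begin{proof}
We use maximum norms on $\C^N_z\times\C_w$. The map
\[
H(z,w)=\big(z_1^2+\tfrac14z_2,\ \dots,\ z_{N-1}^2+\tfrac14z_N,\ z_N^2+\tfrac14w,\ \tfrac14z_1\big)
\]
is an automorphism, since $z_1,z_2,\dots,z_N,w$ can be recovered successively from the image. If $\|(z,w)\|\le1/2$, then $\|H(z,w)\|\le\frac34\|(z,w)\|$. So the origin is an attracting fixed point, and its basin $W$ contains the closed polydisc of radius $1/2$. The set $\{\|z\|\ge\max(2,|w|)\}$ is mapped into itself, so it misses $W$.

The basin of an attracting fixed point of an automorphism is biholomorphic to the whole space [RR]. Let $\Phi:W\to\C^{N+1}$ be a biholomorphism. The map $F=(a_1/2c_1,\dots,a_N/2c_N,0)$ sends a neighbourhood of $L$ into $W$. Approximate $\Phi\circ F$ on $L$ by a holomorphic map $G:X\to\C^{N+1}$, and define $\tilde a_k$ and $b$ by
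\[
\Phi^{-1}\circ G=(\tilde a_1/2c_1,\dots,\tilde a_N/2c_N,b).\qedhere
\]
\end{proof}

\begin{lemma}\label{push}
Let $L$ be a convex compact set, let $u=\alpha\log|Q|\in\LL$, and let $v\in\LL^*$ be negative on $T_L(u)$. There are $Q'\in\OO(X)$ and $v'\in\LL^*$, with $\|Q'-Q\|_L$ and $d_L(v,v')$ arbitrarily small, such that $v'<0$ on the whole set $\{x\in X:|Q'(x)|\le1\}$.
\end{lemma}

\begin{proof}
Write $v=\max_i\alpha_i\log|f_i|$. Then $|f_i|<1$ on $L\cap\{|Q|\le1\}$.

\textsc{Step 1.} We show that for large $N$ each $f=f_i$ has a finite expansion
\begin{equation}\label{div}
f^N=\sum_ka_kQ^k,\qquad a_k\in\OO(X),\qquad\sum_k\|a_k\|_L<\tfrac14 .
\end{equation}
Choose $r>r'>1$, $\vartheta<1$ and a Stein neighbourhood $D$ of $L$ such that $|f|\le\vartheta$ on $D\cap\{|Q|<r\}$. The graph $\Gamma=\{w=Q(x)\}$ is a closed submanifold of the Stein manifold $D\times r\D$, and $f^N\to0$ in $\OO(\Gamma)$. By Cartan's extension theorem and the open mapping theorem, the functions $f^N$ have extensions $F_N$ that tend to $0$ in $\OO(D\times r\D)$.

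The quotient $(F_N-f^N)/(w-Q)$ is holomorphic on $D\times r\D$. Approximate it on $L\times r'\overline\D$, within $1/N$, by a polynomial $G_N$ in $w$ with coefficients in $\OO(X)$. The polynomial
\[
f^N+(w-Q)G_N=\sum_ka_kw^k
\]
equals $f^N$ for $w=Q$. Its maximum modulus $\eta_N$ on $L\times r'\overline\D$ tends to $0$. Cauchy's estimates give $\|a_k\|_L\le\eta_N(r')^{-k}$, and \eqref{div} follows.

\textsc{Step 2.} Fix such an $N$, and let $a_{ik}$ be the coefficients that belong to $f_i$. Choose $c_{ik}>\|a_{ik}\|_L$ with $\sum_kc_{ik}<1/4$ for each $i$. Choose $c>\|Q\|_L$, and then $d\in\mathbb N$ with $s^d>1+2cs$ for all $s\ge2$. Apply Lemma \ref{FB} to the family consisting of $Q$ and all the $a_{ik}$, and put
\[
Q'=\tilde Q+b^d,\qquad f_i'=\sum_k\tilde a_{ik}(Q')^k,\qquad v'=\max_i\frac{\alpha_i}N\log|f_i'| .
\]
On $L$ the functions $Q'$ and $f_i'$ are as close as we like to $Q$ and $f_i^N$. At a point where $|b|\ge2$ we have $|Q'|\ge|b|^d-2c|b|>1$. So $|Q'|\le1$ implies $|b|<2$, and then $|f_i'|\le\sum_k4c_{ik}<1$.
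\end{proof}

\begin{lemma}\label{stage}
Let $K\subset\inte K'$ be convex compact sets such that $K\cup C$ is convex. Let $u\in\LL$ be adapted to $K$, let $v\in\LL^*$ be negative on $T_K(u)$, and let $\eps>0$. There exist $u'\in\LL$, $v'\in\LL^*$ and a convex compact set $L\subset K'$ with $K\subset\inte L$ such that
\begin{enumerate}
\item[(1)] $u'$ is adapted to $K'$, and $v'<0$ on $T_{K'}(u')$;
\item[(2)] $d_K(u,u')<\eps$ and $d_K(v,v')<\eps$;
\item[(3)] at each point of $\partial L$ we have $u'<\eps$ or $v'>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of $\LL$ whose maximum is $v$ are adapted to $K$, because $C\cap K\subset T_K(u)$. Apply Lemma \ref{extend} to them and to $u$. We obtain $u_*\in\LL$ and $v_*\in\LL^*$, within $\eps/2$ of $u$ and $v$ for $d_K$. Both are negative on $C\cap K'$, and $v_*<0$ on $K\cap\{v\le0\}$. By stability we may assume that $T_K(u_*)\subset\{v<0\}$. Hence the compact set
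\[
S=\big(K'\cap\{u_*\le0,\ v_*\ge0\}\big)\cup\big(\partial K'\cap\{u_*\ge0\}\big)
\]
misses the convex compact set $K\cup(C\cap K')$.

Choose $\gamma=\log\max_i|g_i|$, with finitely many $g_i\in\OO(X)$, so that $\gamma<0$ on $K\cup(C\cap K')$ and $\gamma>0$ on $S$. Put
\[
L=K'\cap\{\gamma\le0\},\qquad v_{**}=\max\Big\{v_*,\ \frac{12}\eps\Big(u_*-\frac\eps4+M\gamma\Big)\Big\}.
\]
Here $u_*=\alpha_*\log|Q_*|$ and $M$ is a large integer multiple of $\alpha_*$, so that $v_{**}\in\LL^*$. For large $M$ the second entry of the maximum is negative on $K$, so $d_K(v_*,v_{**})=0$. Since $L$ misses $S$, we have $v_{**}<0$ on $T_L(u_*)$ and $u_*<0$ on $L\cap\partial K'$. On the rest of $\partial L$ we have $\gamma=0$. Therefore $u_*\le\eps/2$ or $v_{**}\ge3$ at each point of $\partial L$.

Now apply Lemma \ref{push} to $u_*$ and $v_{**}$ on $L$, and put $u'=\alpha_*\log|Q'|$. As $L$ contains $K\cup(C\cap K')$, a sufficiently close approximation gives (1)--(3).
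\end{proof}

\section{Proofs of the theorems. Open questions}

We first give a criterion for a set to be a CR-core. We say that a closed set $\E$ has a \emph{barrier} if there are continuous plurisubharmonic functions $\psi,\rho\ge0$ on $X$, an exhaustion by convex compact sets $L_j\subset\inte L_{j+1}$, and numbers $\eta_j\downarrow0$ such that
\[
\E=\{\psi=0\},\qquad\rho=0\ \text{ on }\E,\qquad\psi<\eta_j\ \text{ on }\partial L_j\cap\{\rho\le1\}.
\]

\begin{lemma}\label{core}
Let $\E\ne X$ be a nonempty closed set that has a barrier and a Stein complement. Then there is a strictly pseudoconvex domain $\Omega$ with smooth boundary that has properties (1) and (2) of Theorem \ref{t2}.
\end{lemma}

\begin{proof}
\textsc{Step 1: a strictly pseudoconvex neighbourhood.} Let $U=\{\rho<1\}$. Choose smooth strictly plurisubharmonic functions $\theta_j$ on $X$ with $-\eta_j\le\theta_j\le0$ on $L_j$. Put $\tau_j=(\psi-\eta_j+\theta_j)^+$ on $U\cap L_j$ and $\tau_j=0$ on $U\setminus L_j$. Since $\tau_j$ vanishes near $U\cap\partial L_j$, it is a bounded continuous plurisubharmonic function on $U$. It vanishes on $\E$ and is strictly plurisubharmonic on $U\cap\inte L_j\cap\{\psi>2\eta_j\}$. For small enough $c_j>0$, the function $\rho_1=\rho+\sum c_j\tau_j$ is thus continuous on $U$, zero on $\E$, and strictly plurisubharmonic on $U\setminus\E$.

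By Richberg's theorem [Ri] there is a smooth strictly plurisubharmonic function $\rho_2$ on $U\setminus\E$ with $|\rho_2-\rho_1|<1/8$. For a regular value $c\in(1/4,1/2)$, the set $\Omega_0=\E\cup\{\rho_2<c\}$ is open and strictly pseudoconvex with smooth boundary, and its closure lies in $U$. We discard the components of $\Omega_0$ that miss $\E$. None of the remaining components $\Omega_1,\Omega_2,\dots$ is relatively compact. Indeed, by Hartogs' theorem a nonempty compact set cannot have a locally Stein complement.

\textsc{Step 2: joining the components.} We use the attachment of handles of index one ([FK]; [CE], Chapter 8). Suppose that a smooth embedded arc meets the closure of a smooth strictly pseudoconvex open set only at its endpoints, and does so orthogonally. Then the set can be enlarged, inside any neighbourhood of the arc, to a smooth strictly pseudoconvex open set containing the arc.

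Put $j_2=1$. For $i=2,3,\dots$, join $\Omega_i$ to $\Omega_1$ by an embedded path in the connected set $X\setminus L_{j_i}$ that crosses $\partial\Omega_0$ orthogonally. Choose $j_{i+1}>j_i$ so that the path lies in $\inte L_{j_{i+1}}$. Attach thin handles, inside $\inte L_{j_{i+1}}\setminus L_{j_i}$, along the finitely many arcs of the path outside $\Omega_0$. The component of the resulting set that contains $\Omega_0$ is a smooth strictly pseudoconvex domain $\Omega$. After passing to a subsequence of $\{L_j\}$, we have
\begin{equation}\label{bar}
\psi<\eta_j\quad\text{on }\overline\Omega\cap\partial L_j .
\end{equation}

\textsc{Step 3: extension.} Let $f$ be a continuous CR function on $\partial\Omega$. By Lewy's theorem it extends holomorphically to the inner side of a neighbourhood of $\partial\Omega$. Let $\chi$ be a cut-off function supported in this neighbourhood and equal to $1$ near $\partial\Omega$. Then $\omega=\db(\chi f)$, extended by zero outside $\Omega$, is a smooth $\db$-closed form on $X$.

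Fix $j$ and consider the convex compact set $A=L_j\cap\{\psi\le\eta_j\}$. Let $\omega_j=\omega$ on $L_j$ and $\omega_j=0$ elsewhere. By \eqref{bar}, $\omega_j$ is smooth and $\db$-closed on $X\setminus A$. Take a smooth strictly plurisubharmonic exhaustion $\theta$ with
\[
A\subset D:=\{\theta<0\},\qquad\{\theta\le0\}\subset\{\psi<2\eta_j\}.
\]
Let $\kappa$ be a smooth function that is $0$ near $A$ and $1$ outside a compact subset of $D$. The form $\db(\kappa\omega_j)$ has compact support in $D$.

By Serre duality [Se], on a Stein manifold of dimension $n$ a compactly supported $\db$-closed $(0,q)$-form has a compactly supported $\db$-primitive if $1\le q<n$. For $q=n$ this holds if the form annihilates all holomorphic $n$-forms. If $n=2$, the form $\db(\kappa\omega_j)$ annihilates the holomorphic $2$-forms on $X$ by Stokes' theorem, and hence those on the Runge set $D$. So for every $n\geq2$ we have $\db(\kappa\omega_j)=\db\beta$ with $\beta$ compactly supported in $D$. It follows that $\kappa\omega_j-\beta=\db s$ for a smooth function $s$ with compact support in $X$.

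The function $s$ is holomorphic on $Y=\{\theta>0\}\setminus(\overline\Omega\cap L_j)$. We claim that no component $B$ of $Y$ is relatively compact. Otherwise $\theta$ attains a positive maximum on $\overline B$, necessarily at a point $p\in\partial B$. By \eqref{bar}, $p\in\partial\Omega\cap\inte L_j$. Near $p$ the set $\overline B$ then contains the complement of $\Omega$. By strict pseudoconvexity, it contains an embedded holomorphic disc through $p$. This contradicts the maximum principle for $\theta$ and proves the claim. Hence $s=0$ on $Y$.

Consequently $\chi f-s$ is holomorphic on
\[
G_j=\Omega\cap\inte L_j\cap\{\psi>2\eta_j\},
\]
and has boundary values $f$ on $\Sigma_j=\partial\Omega\cap\inte L_j\cap\{\psi>2\eta_j\}$. Every component of $G_j$ has a boundary point in $\Sigma_j$. Otherwise \eqref{bar} would give $\psi\le2\eta_j$ on its boundary, contrary to the maximum principle. So the extension to $G_j$ is unique. The sets $G_j$ increase to $\Omega\setminus\E$, and the extensions fit together.

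Finally, $\Omega\setminus\E$ is Stein, being the intersection of two Stein open sets. Choose a closed discrete sequence in $X\setminus\E$ that accumulates at every point of $\partial\E$. There is a holomorphic function on $X\setminus\E$ that tends to infinity along this sequence. Its restriction to $\partial\Omega$ has property (2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{t1}.} We construct sequences as in Lemma \ref{limit}, together with open sets $V_j$ for $j\ge2$. The set $V_j$ will have properties $(A_{1/j})$ and $(B_{1/j})$ with respect to $K_j$, and will satisfy
\begin{equation}\label{inV}
K_j\cap\{u_j\le t_j+2\eps_j\}\subset V_j .
\end{equation}
Start with $t_1=0$, any $u_1\in\LL$ adapted to $K_1$, and any $\eps_1\in(0,1)$.

\emph{The case $m=0$.} Here $t_j=0$. We also construct functions $v_j\in\LL^*$ that are negative on $T_{K_j}(u_j)$, starting with $v_1\equiv-1$. Given $u_j$, $v_j$ and $\eps_j$, apply Lemma \ref{stage} with $K=K_j$, $K'=K_{j+1}$ and $\eps=\eps_j/2$. This gives a function $u'$, a function $v_{j+1}:=v'$ and a set $L_j:=L$.

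Now modify $u'$ on $K_{j+1}$ by Lemmas \ref{parts} and \ref{thin}. We keep the total error below $\eps_j/2$, and so small that the tube stays inside $\{v_{j+1}<0\}$. We obtain $u_{j+1}$, adapted to $K_{j+1}$, and a neighbourhood $V_{j+1}\subset\{v_{j+1}<0\}$ of its tube with the two required properties. By stability, \eqref{inV} holds for $j+1$ once $\eps_{j+1}\le\eps_j/2$ is small enough. For later use we record that
\begin{equation}\label{alt}
\begin{gathered}
d_{K_j}(v_j,v_{j+1})<\eps_j,\\
u_{j+1}<\eps_j\ \text{ or }\ v_{j+1}>2\ \text{ at each point of }\partial L_j .
\end{gathered}
\end{equation}

\emph{The case $m=-\infty$.} Given $u_j$, $t_j$ and $\eps_j$, apply Lemma \ref{extend} to $u_j-t_j$. We get $u\in\LL$ with $d_{K_j}(u-t_j,u_j-t_j)<\eps_j/2$ and $u<t_j-1$ on $C\cap K_{j+1}$. Put $t_{j+1}=t_j-1$. Apply Lemmas \ref{parts} and \ref{thin} to $u-t_{j+1}$ on $K_{j+1}$, with total error below $\eps_j/2$, and call the result $u_{j+1}-t_{j+1}$. If $C$ is a point, use Lemma \ref{point} instead of Lemma \ref{thin}, and afterwards decrease $t_{j+1}$ as that lemma requires. Closeness above one level implies closeness above every higher level, so the hypotheses of Lemma \ref{limit} hold. Choose $V_{j+1}$ and $\eps_{j+1}$ as before.

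In both cases Lemma \ref{limit} yields $\varphi$ and $\E\supset C$. By \eqref{close} and \eqref{inV} we have $\E\cap K_j\subset V_j$ for all $j\ge2$. So $(B_{1/j})$ gives (4), and $(A_{1/j})$ gives the first assertion of (3).

Suppose that $\phi:\D\to\E$ is a nonconstant holomorphic map with $\phi(0)\notin C$. Take $L=\phi(\frac12\overline\D)$, $p=\phi(0)$ and $q=\phi(\zeta)\ne p$ with $|\zeta|<1/4$. For small $\delta$, the function $g$ from (3) contradicts the Schwarz--Pick lemma. This completes (3). It also shows that $\E$ does not contain the open set $X\setminus C$. Hence $\E\neq X$, and (1) and (2) follow from Lemma \ref{limit}.\hfill$\Box$\bigskip

\noindent{\bf Proof of Theorem \ref{t2}.} Let $m=0$. By \eqref{alt}, the functions $v_j^+$ converge locally uniformly to a continuous plurisubharmonic function $\rho\ge0$, and $|\rho-v_j^+|<2\eps_j$ on $K_j$. Since $v_j<0$ on $\E\cap K_j\subset V_j$, we have $\rho=0$ on $\E$. At each point of $\partial L_j$, \eqref{close} and \eqref{alt} give $\varphi<2\eps_j$ or $\rho>1$. So $\psi=\varphi$ and $\rho$ form a barrier, and Lemma \ref{core} applies.

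Now let $\E=\{\sigma=-\infty\}$ be any nonempty closed complete pluripolar set, with $e^\sigma$ continuous. This covers the case $m=-\infty$. If $\theta$ is a continuous plurisubharmonic exhaustion, then $\psi=e^\sigma$ and $\rho=e^{\sigma+\theta}$ form a barrier, because $\psi\le e^{-\theta}$ on $\{\rho\le1\}$. If $X\setminus\E$ is Stein, Lemma \ref{core} applies again. Conversely, the complement of a CR-core is locally Stein, and hence Stein by the Docquier--Grauert theorem.\hfill$\Box$\bigskip

\noindent{\bf Proof of Corollary \ref{c1}.} For (1), necessity holds because Wermer type sets are convex. For sufficiency we may assume $K\neq\varnothing$ and take $C=\widehat K$.

Closed sets of zero $(2n-2)$-dimensional measure are removable for holomorphic functions [Sh]. So a Wermer type set has positive $(2n-2)$-dimensional measure. This gives the necessity in (2) and the lower bound in (3). Sufficiency in (2) is the case in which $C$ is a point.

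For (4) we may assume that $\mu(X)>\eps$ and that $X$ is a closed submanifold of $\C^N=\R^{2N}$. Choose $r_j\uparrow\infty$ such that the hyperplanes $\{x_i=\pm r_j\}$ are $\mu$-null, and put $P_j=[-r_j,r_j]^{2N}$ and $P_0=\varnothing$. For each $i$, only countably many hyperplanes $\{x_i=c\}$ carry mass. So there are compact nowhere dense sets $A_j\subset[-r_j,r_j]$ that avoid all the numbers $\pm r_k$ and satisfy $\mu(P_j\setminus A_j^{2N})<2^{-j}\eps$. The set
\[
C=X\cap\bigcup_{j\ge1}\big(A_j^{2N}\setminus P_{j-1}\big)
\]
is closed and totally disconnected, and $\mu(X\setminus C)<\eps$.

If a compact set misses a hyperplane $\{x_i=c\}$, then by Runge's theorem its polynomial hull is the union of the hulls of its two parts. By such cuts, each compact subset of $C$ splits into pieces of arbitrarily small diameter, so it is polynomially convex. Likewise, for $k>j$ the set $P_j\cup(C\cap P_k)$ splits into $P_j$ and compact subsets of $C$, so it is polynomially convex too. Thus $C$ is admissible, and Theorems \ref{t1} and \ref{t2} give (4).

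For (3), let $\mu$ be the volume measure. Then $C$ has positive volume, so it has a compact subset $C'$ of any given dimension $d\in[2n-2,2n]$. Apply the theorems to $C'$ with $h(r)=r^{2n-2}/\log^2r$. Then $\dim(\E\setminus C')\le2n-2$, so $\dim\E=d$.\hfill$\Box$\bigskip

\noindent{\bf Proof of Corollary \ref{c2}.} For (1), take $X=\C^2$ and $C=\{0\}$, and let $Y$ be the intersection of $\E$ with the unit sphere. By Theorem \ref{t1}(2), the spectrum $\widehat Y$ of $P(Y)$ is the intersection of $\E$ with the closed ball. Of any two distinct points of $\widehat Y$, at least one lies outside $C$. By Theorem \ref{t1}(3), they belong to different Gleason parts.

For (2), let $C\subset\D\times r\D$, with $r<1$, be a nonempty compact subset of a product of four Cantor sets in $\R$ that fills all but volume $\eps$ of $\D^2$. As above, $C$ is polynomially convex. Run the construction with $m=0$, $K_1=\overline\D^2$, $u_1=\log|w/r|$ and $2\eps_1<\log(1/r)$. By \eqref{close}, $|w|<1$ on $\E\cap K_1$. Hence $Y=\E\cap\partial K_1$ lies in $\partial\D\times\D$. Its hull $\E\cap K_1$ contains $C$ and contains no analytic disc. If its projection omitted a point $a\in\D$, then $(1-\bar az)/(z-a)$ would be a uniform limit of polynomials on $\widehat Y$. This is impossible, since this function has modulus $1$ on $Y$ and larger modulus on $C$.\hfill$\Box$\bigskip

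\noindent{\bf Remark.} For $m=0$ the factor $|\log r|$ in Theorem \ref{t1} cannot be weakened. Since $\varphi$ is locally bounded, the Lelong--Jensen formula shows that $dd^c\varphi$ has mass $O(r^{2n-2}/|\log r|)$ in balls of radius $r$, locally uniformly. This current is nonzero and supported on $\E$. Hence $\HH^h(\E)>0$ whenever $\liminf h(r)r^{2-2n}|\log r|>0$, and (4) then fails when $C$ is a point.\bigskip

Corollary \ref{c1} settles the question of size, and the question of containment for compact sets. For general closed sets we have only a sufficient condition, although the example in Section 1 shows that some restriction at infinity is needed.\medskip

\noindent{\bf Question 1.} Which closed convex sets lie in a CR-core that has no analytic structure outside the given set?\medskip

\noindent{\bf Question 2.} Does every convex CR-core in a Stein surface have a barrier, at least with $\psi$ and $\rho$ defined only on a neighbourhood of $\overline\Omega$?\medskip

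\noindent{\bf Question 3.} Can a Wermer type set be the exact singular set of a holomorphic function that extends across it as a locally Lipschitz function?

\end{document}
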